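\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathrm{E}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\ent}{\operatorname{Ent}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tmix}{T_{\mathrm{mix}}}
\newcommand{\Trel}{T_{\mathrm{relax}}}
\newcommand{\brec}{b_{\mathrm{rec}}}

\title{The exponent and the threshold of the slowdown\\ of the Glauber dynamics for coloring regular trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the second-order term in the exponent of the mixing time of the Glauber dynamics for $k$-colorings of the complete $b$-ary tree with $n$ vertices. For $k=Cb/\ln b$ with $C<1$, the mixing and relaxation times are $n^{1/C+(\ln\Lambda+o_b(1))/\ln b}$. Here $\Lambda\approx1.365$ is the growth rate of the sum of the reciprocals of the denominators in a row of the Stern--Brocot tree. The same constant appears for all $k\ge3$ as $b(\frac{k-2}{k-1})^b\to0$. We also show that reconstruction by itself slows the dynamics down. If $\brec$ is the least branching factor with reconstruction, then the relaxation time is $\omega(n\ln n)$ for $b=\brec$ and $\omega(n^{2-\log_b\brec})$ for $b>\brec$. Together with a theorem of Sly and Zhang, this places the transition exactly at the reconstruction threshold when $k$ is large. For three colors the two thresholds differ.
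\end{abstract}

\section{Introduction}

The speed of a local Markov chain for a spin system is expected to reflect how far correlations travel in a typical configuration. Colorings of trees are a basic test of this principle for systems with hard constraints. The Glauber dynamics for this model is known to slow down near the reconstruction threshold. In this paper we study exactly where the slowdown begins and how large it is.

Let $T_H$ be the complete tree with branching factor $b\ge2$, height $H$, root $r$ and $n$ vertices. Let $\pi$ be the uniform distribution on its proper colorings with $k\ge3$ colors. A step of the heat-bath Glauber dynamics picks a uniformly random vertex and gives it a uniformly random color among those absent from its neighbors. The mixing time $\Tmix$ is the time needed to come within variation distance $1/(2\mathrm e)$ of $\pi$ from the worst start. The relaxation time $\Trel$ is the inverse of the spectral gap.

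\emph{Reconstruction} holds if the variance of $\Pr[\sigma(r)=1\mid\text{colors of the leaves}]$ does not tend to zero as $H\to\infty$. This property is increasing in $b$, and we write $\brec(k)$ for the least $b$ at which it holds. For large $k$ we have $\brec=k(\ln k+\ln\ln k+O(1))$ by Sly~\cite{Sly}; see also~\cite{BVVW}. The root is \emph{frozen} if the leaves determine its color. Sly and Zhang~\cite{SZ16} proved that, for large $k$, reconstruction begins strictly before freezing.

Berger, Kenyon, Mossel and Peres~\cite{BKMP} showed that the mixing time is polynomial in $n$, and that $\Trel/n$ is unbounded under reconstruction. The exponent was found up to a constant factor by Goldberg, Jerrum and Karpinski~\cite{GJK} and Lucier and Molloy~\cite{LM}. Tetali, Vera, Vigoda and Yang~\cite{TVVY} obtained its leading term for $k=Cb/\ln b$. They showed that it is $1+o_b(1)$ for $C\ge1$, and that for $C<1$ it lies between
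\[
\frac1C-\frac{b^{1-1/C}}{C}\qquad\text{and}\qquad\frac1C+\frac{2\ln\ln b+O(1)}{\ln b}.
\]
Sly and Zhang~\cite{SZ17} then settled the fast side: there is $k_0$ such that $\Tmix=O(n\ln n)$ whenever $k\ge k_0$ and $b<\brec(k)$. On the slow side we know of no improvement on~\cite{TVVY}. The lower bounds of~\cite{GJK,LM,TVVY} rest on freezing, so they do not reach the reconstruction threshold.

Our main result determines the exponent up to $o(1/\ln b)$. Put
\[
p=\Bigl(\frac{k-2}{k-1}\Bigr)^b,\qquad\delta=bp,\qquad\alpha=\log_b\frac1p .
\]
Let $Z_m$ be the sum of the reciprocals of the denominators in row $m$ of the Stern--Brocot tree on $(0,1)$. Thus $Z_0=\frac12$, $Z_1=\frac13+\frac13$ and $Z_2=\frac14+\frac15+\frac15+\frac14$. Define
\[
\Lambda=\lim_{m\to\infty}Z_m^{1/m}.
\]
We will see that the limit exists and lies in $[4/3,3/2]$. Numerical extrapolation, which we do not use, gives $\Lambda\approx1.365$. Sums of this kind are the partition functions of the Farey spin chains of~\cite{Knauf,KO}.

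\begin{theorem}\label{thm:main}
The Glauber dynamics on $T_H$ satisfies the following.
\begin{enumerate}
\item[(1)] For every $\eps\in(0,1)$ there is $\delta_0>0$ such that, for all $k\ge3$ and $b\ge2$ with $\delta\le\delta_0$,
\[
\Omega\bigl(n^{\alpha+\log_b(\Lambda-\eps)}\bigr)\le\Trel,\ \Tmix\le O\bigl(n^{\alpha+\log_b(\Lambda+\eps)}\bigr).
\]
In particular, for $k=Cb/\ln b$ with $C<1$, both times are $n^{1/C+(\ln\Lambda+o_b(1))/\ln b}$.
\item[(2)] There is an absolute constant $K_0$ such that, for all $k\ge3$ and $b\ge2$,
\[
\Omega\bigl(n^{\max\{1,\alpha\}-K_0/\ln b}\bigr)\le\Trel,\ \Tmix\le O\bigl(n^{\max\{1,\alpha\}+K_0/\ln b}\bigr).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Asymptotics in $n$ refer to $H\to\infty$ with $k$ and $b$ fixed. Unlike in~\cite{TVVY}, the implied constants may depend on $k$ and $b$.

If $b=k(\ln k+\ln\ln k+x)$ and $k\to\infty$, then $\delta\to\mathrm e^{-x}$. So part (1) applies as soon as $b$ leaves the window of width $O(k)$ around the threshold. It also applies to fixed $k$ and large $b$. There the leading term must be $\alpha$, which exceeds $b/(k\ln b)$ by at least $b/(k^2\ln b)$. Hence the upper bound stated in \cite[Theorem~2]{TVVY} cannot hold when $k^2\ln b=o(b)$.
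\end{remark}

Our second result reaches the threshold itself and makes no use of freezing.

\begin{theorem}\label{thm:rec}
Let $k\ge3$. If $b=\brec(k)$, then $\Trel=\omega(n\ln n)$. If $b>\brec(k)$, then
\[
\Trel=\omega\bigl(n^{2-\log_b\brec(k)}\bigr).
\]
\end{theorem}

Since $\Tmix\ge\Trel-1$, this and the theorem of~\cite{SZ17} give the exact coincidence of thresholds suggested in~\cite{TVVY}.

\begin{corollary}\label{cor}
For $k\ge k_0$, we have $\Tmix=O(n\ln n)$ if and only if reconstruction fails. For every $b>\brec(k)$ the exponent of $\Tmix$ is strictly larger than $1$.
\end{corollary}

Some lower bound on $k$ is needed in the corollary. For $k=3$, reconstruction fails at $b=2$~\cite{GP}, and by the recent preprint~\cite{OAI} it fails for all $b\le4$. The standard height function (see~\cite{DGJ} for the path) nevertheless gives the following.

\begin{proposition}\label{prop:three}
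For $k=3$ and every $b\ge2$, we have $\Trel=\Omega(n^2)$.
\end{proposition}

\section{Proof overview}\label{sec:overview}

We first explain informally where $\Lambda$ comes from. When $\delta$ is small, the color of the root changes through a path to a leaf along which every vertex has exactly two colors left. The lists on a path of length $m$ can overlap in $2^m$ ways, and changing the root requires passing through all of them. Each of them admits several colorings of the path, and their number is a Stern--Brocot denominator. In electrical terms the overlap patterns are in series and the colorings are in parallel, so the resistance is governed by $Z_m$.

The notation used below is defined in Section~\ref{sec:prelim}.

\subsection{Upper bounds}

The bound of~\cite{TVVY} multiplies the relaxation time of a star over the levels. We use blocks of height $m$ instead, and only the updates of their leaves enter the product.

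Forbid one color at the root of $T_m$. Call a function of the coloring \emph{stable} if no recoloring of a single non-leaf vertex changes its value. Let $R_m$ be the least constant such that $\var f\le R_m\D_L(f)$ for all stable $f$, where $\D_L$ is the part of the Dirichlet form that comes from the leaves.

\begin{theorem}\label{thm:stable}
We always have $R_1\le1+48/\delta$. For each $m\ge1$, if $\delta$ is small enough in terms of $m$, then $R_m\le4(m+2)^2Z_m\delta^{-m}$.
\end{theorem}

\begin{theorem}\label{thm:blocks}
For each $m\ge1$, we have $\Trel=O(n(2R_m)^{H/m})$ and $\Tmix=O(nH^2(2R_m)^{H/m})$.
\end{theorem}

Theorem~\ref{thm:stable} is a flow argument in the spirit of~\cite{Sinclair}, and is proved in Section~\ref{sec:stable}. Theorem~\ref{thm:blocks}, proved in Section~\ref{sec:blocks}, is a version of the block recursions of~\cite{BKMP,LM}.

Since $n\delta^{-H}=\Theta(n^\alpha)$, taking $m$ large in terms of $\eps$ gives the upper bound in Theorem~\ref{thm:main}(1). Taking $m=1$ gives the upper bound in part (2).

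\subsection{Lower bounds}

The test function of~\cite{GJK,TVVY} is the indicator that the root is frozen to certain colors. It changes in a single jump, and so misses the factor $\Lambda^H$. We spread the change over the overlap patterns in proportion to their resistances. This is done in two ways, in Sections~\ref{sec:many} and~\ref{sec:fixed}.

\begin{theorem}\label{thm:many}
For each $m\ge1$, if $k$ is large enough and $\delta$ is small enough in terms of $m$, then $\Trel=\Omega\bigl(n\delta^{-H}(Z_m/33)^{H/(m+1)}\bigr)$.
\end{theorem}

\begin{theorem}\label{thm:fixed}
For each $k\ge3$ and $\eps\in(0,1)$, if $b$ is large enough, then $\Trel=\Omega\bigl(n\delta^{-H}(\Lambda-\eps)^H\bigr)$.
\end{theorem}

Given $\eps$, choose $m$ with $(Z_m/33)^{1/(m+1)}\ge\Lambda-\eps$. Theorem~\ref{thm:many} covers all but finitely many $k$. Theorem~\ref{thm:fixed} covers the others, because $\delta\to0$ forces $b\to\infty$. This proves the lower bound in Theorem~\ref{thm:main}(1).

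For part (2), apply part (1) with $\eps=1/3$ when $\delta\le\delta_0$. Otherwise $\alpha\le1+\log_b(1/\delta_0)$, and the trivial bound $\Trel\ge n$ suffices.

Theorem~\ref{thm:rec} has a separate proof, in Section~\ref{sec:rec}. On the $\brec$-ary tree we find an estimator of the root on which the leaves have bounded total influence. We then average it over the copies of that tree inside the $b$-ary tree.

\section{Technical preliminaries}\label{sec:prelim}

Put $q=k-1$, $\mu=b/q$ and $\beta=(1-1/q)^{b-1}$. Then
\[
(q-1)\beta=qp=\delta/\mu,\qquad p\le\beta\le2p,\qquad4^{-\mu}\le p\le\mathrm e^{-\mu}.
\]
In particular $\delta\to0$ forces $\mu\to\infty$. The constants in $O_m(\cdot)$ and $O_k(\cdot)$ depend only on the subscript.

Under $\pi$, the coloring can be generated outward from any vertex, each new vertex taking a uniform color different from that of its predecessor. Let $\pi^e$ be $\pi$ conditioned on $\sigma(r)\ne e$. We write $T_v$ for the subtree rooted at $v$ and $L$ for the set of leaves. Given the coloring outside $T_v$, the law on $T_v$ is $\pi^e$, where $e$ is the color of the parent of $v$. Along a downward path $w_0,w_1,\dots$, the \emph{side children} of $w_i$ are its children other than $w_{i+1}$.

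For a set $A$ of vertices, $\var_A$ is the variance conditional on the colors outside $A$. Let $\D_v(f)=\E\var_{\{v\}}f$ and $\D_A=\sum_{v\in A}\D_v$, and let $\D$ be the sum over all vertices. Define $\tau_h$ and $\tau_h^*$ as the supremum of $\var f/\D(f)$ on $T_h$ under $\pi$ and $\pi^e$, respectively. Both are at least $1$, as functions of one vertex show. We have $\Trel=n\tau_H$ and $\Tmix\ge\Trel-1$; see~\cite{LPW}.

We next set up the two-color lists. Let
\[
Q_0=\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad Q_1=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad\psi_0(x)=\frac{x}{1+x},\qquad\psi_1(x)=\frac1{2-x}.
\]
For $\omega\in\{0,1\}^m$, put $Q_\omega=Q_{\omega_1}\cdots Q_{\omega_m}$ and $\psi_\omega=\psi_{\omega_1}\circ\dots\circ\psi_{\omega_m}$. Then $Q_\omega(x,1-x)^{\mathsf T}$ is proportional to $(\psi_\omega(x),1-\psi_\omega(x))^{\mathsf T}$. Let $N_\omega$ be the sum of the entries of $Q_\omega$. The fractions $\psi_\omega(1/2)$ form row $m$ of the Stern--Brocot tree and have denominators $N_\omega$, so
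\[
Z_m=\sum_{\omega\in\{0,1\}^m}\frac1{N_\omega}.
\]
Since $N_{\omega\omega'}\le N_\omega N_{\omega'}$, the sequence $Z_m$ is supermultiplicative, and $\Lambda$ exists. If $u,v$ are the row sums of $Q_\omega$, then
\[
\frac{N_\omega}{N_{0\omega}}+\frac{N_\omega}{N_{1\omega}}=\frac{3(u+v)^2}{2(u+v)^2+uv}\in[4/3,3/2].
\]
Hence $Z_{m+1}/Z_m$ and $\Lambda$ lie in $[4/3,3/2]$.

A \emph{pair} is an ordered pair of distinct colors. The \emph{successors} of $(a,c)$ are the pairs $(d,a)$, of type $0$, and $(c,d)$, of type $1$, where $d\notin\{a,c\}$. A \emph{chain of type $\omega$} is a sequence $P_0,\dots,P_m$ in which $P_i$ is a successor of $P_{i-1}$ of type $\omega_i$. There are $(q-1)^m$ such chains with a given first pair, and as many with a given last pair. A sequence of two-element sets, in which consecutive sets share exactly one color, becomes a chain in a unique way once its last set is ordered.

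\begin{lemma}\label{lem:chain}
Let $w_0,\dots,w_m$ be a downward path. Given a chain of type $\omega$, consider the proper colorings of the path in which each $w_i$ has a color from $P_i$.
\begin{enumerate}
\item[(a)] The entries of $Q_\omega$ count these colorings according to the colors of $w_0$ and $w_m$.
\item[(b)] From any of them, single recolorings of $w_0,\dots,w_{m-1}$ within their lists lead to a coloring in which every $w_i$ with $i<m$ has the color in $P_i\setminus P_{i+1}$.
\item[(c)] Under $\pi$, condition on the coloring of $T_{w_m}$, and fix $\omega$ and a pair $P_m\ni\sigma(w_m)$. With probability at most $N_\omega p^m$ there is a chain of type $\omega$ ending in $P_m$ such that, for all $i<m$, the pair $P_i$ contains $\sigma(w_i)$ and no color of a side child of $w_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The matrix $Q_{\omega_i}$ records which colors of $P_{i-1}$ and $P_i$ differ, which gives (a). For (b), recolor $w_0,w_1,\dots$ in this order. The new color of $w_i$ is not in the list of its child, and the color of its parent is by then outside $P_i$. For (c), there are $(q-1)^m$ chains and at most $N_\omega$ colorings of the path for each. Every such choice has probability at most $(\beta/q)^m=(p/(q-1))^m$.
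\end{proof}

Finally we define the potential used in the lower bounds. For fixed $m$, the intervals $\psi_\omega([0,1])$ tile $[0,1]$ in the lexicographic order of $\omega$. Put $s_\omega=1/(Z_mN_\omega)$, and define $\Phi=\Phi_m$ by
\begin{equation}\label{eq:Phi}
\Phi(\psi_\omega(x))=\sum_{\omega'<\omega}s_{\omega'}+s_\omega x\qquad(0\le x\le1).
\end{equation}
This is an increasing bi-Lipschitz bijection of $[0,1]$. Complementing $\omega$ preserves $N_\omega$, and $\psi_1(1-x)=1-\psi_0(x)$. Hence $\Phi(1-x)=1-\Phi(x)$. The slopes satisfy
\begin{equation}\label{eq:energy}
\sum_\omega N_\omega s_\omega^2=1/Z_m.
\end{equation}

\section{Upper bound for stable functions: Proof of Theorem~\ref{thm:stable}}\label{sec:stable}

In this section $f$ is a stable function on $T_h$ under $\pi^e$, and $\E_a$ denotes expectation given $\sigma(r)=a$. An \emph{array} is a real function $\phi$ on the pairs that avoid $e$, with norm $\|\phi\|^2=\frac1{2q^2}\sum_P\phi(P)^2$. Put $\nabla f(a,c)=\E_af-\E_cf$, so that $\|\nabla f\|^2=\var\E[f\mid\sigma(r)]$.

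Let $f^v$ be $f$ viewed as a function of the coloring of $T_v$, with the other colors fixed. It is stable, with the color of the parent of $v$ in the role of $e$. For a leaf $z$ we have $\D_z(f)=\E\|\nabla f^z\|^2$. Below, $w$ ranges over the children of the root. Note that $\sum_w\E\D_L(f^w)=\D_L(f)$.

\subsection{One level}

For a pair $P$ avoiding $e$ and a successor $P'$ of $P$, let $\G_w(P,P')$ be the following event: the colors absent from the siblings of $w$ are exactly those of $P$, and $\sigma(r)\notin P'$. On this event the root has the color in $P\setminus P'$, so its probability is at most $\beta/q=p/(q-1)$.

Suppose that for each $w$ we have an array $\phi_w$ on the pairs avoiding $\sigma(r)$, which may depend on the coloring outside $T_w$. Define
\[
\Gamma(\phi_w)(P)=\frac1\delta\sum_w\sum_{P'}\E[\phi_w(P');\G_w(P,P')].
\]
For fixed $P$, the probabilities of the events in this sum add up to at most $2\delta$. Given $w$, $P'$ and the coloring, at most one $P$ contributes. The Cauchy--Schwarz inequality therefore gives
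\begin{equation}\label{eq:Gamma}
\|\Gamma(\phi_w)\|^2\le\frac2\delta\sum_w\E\|\phi_w\|^2.
\end{equation}

\begin{lemma}\label{lem:star}
Let $h\ge1$ and $\Sigma=\sum_w\E\|\nabla f^w\|^2$. Then $\|\nabla f\|^2\le48\Sigma/\delta$. If $\delta\le1$ and $\mu\ge2$, then also
\[
\|\nabla f-\Gamma(\nabla f^w)\|^2\le56\Sigma/(\mu\delta).
\]
\end{lemma}

\begin{proof}
Fix a pair $(a,c)$ avoiding $e$, and condition on $\sigma(r)=a$. Let $J$ count the children of color $c$, and let $J_w$ count the siblings of $w$ of color $c$. Put
\[
\beta_j=\Pr[J_w=j],\qquad W(j)=\frac{\Pr[J>j]}{\beta_j},\qquad Y_w=\frac1{q-1}\sum_{d\notin\{a,c\}}\nabla f^w(c,d).
\]
The colors of the children are exchangeable, so for $0\le j<b$,
\[
\E_a[f\mid J=j+1]-\E_a[f\mid J=j]=\frac1b\sum_w\E_a[Y_w\mid J_w=j].
\]
Multiplying by $\Pr[J>j]$ and summing over $j$ gives
\[
\E_af-\E_a[f\mid J=0]=\frac1b\sum_w\E_a[W(J_w)Y_w]=:B(a,c).
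\]
When $J=0$ the root can be recolored $c$. By stability, $\E_a[f\mid J=0]$ is thus symmetric in $a$ and $c$, and $\nabla f(a,c)=B(a,c)-B(c,a)$.

Let $S_w$ be the event that $a$ and $c$ are the only colors absent from the siblings of $w$. If we replace the weight $W(J_w)$ by $\one_{S_w}/\beta$, then $B(a,c)-B(c,a)$ becomes $\Gamma(\nabla f^w)(a,c)$. Moreover, any weights with second moment at most $\kappa$ produce an array of squared norm at most
\[
\frac2{q^2}\sum_{(a,c)}\frac\kappa b\sum_w\E_aY_w^2\le\frac{2\kappa}b\cdot\frac{2q}{q-1}\,\Sigma\le\frac{8\kappa}b\,\Sigma.
\]
It therefore suffices to show that $\E_aW(J_w)^2\le6/p$ and, under the extra hypotheses, that $\E_a(W(J_w)-\one_{S_w}/\beta)^2\le7/(\mu p)$.

We have $\E_aW(J_w)^2=\sum_j\Pr[J>j]^2/\beta_j$ and
\[
\Pr[J>j]=b\int_0^{1/q}\Pr[\mathrm{Bin}(b-1,s)=j]\,ds.
\]
For $j\ge(b-1)/q$ the integrand is increasing, so $\Pr[J>j]\le\mu\beta_j$. These terms contribute at most $\mu^2$. For smaller $j$, the numbers $\beta_j$ increase with $j$, starting from $\beta_0=\beta\ge p$. If $\mu<2$, the total is at most $2/p+4\le6/p$. If $\mu\ge2$, then $\beta_1\ge\mu p$ and $\beta_2\ge\mu^2p/2$. The terms with $j\ge1$ then contribute at most
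\[
\frac1{\beta_1}+\frac\mu{\beta_2}+\mu^2\le\frac5{\mu p},
\]
because $\mu^3p\le\mu^3\mathrm e^{-\mu}\le2$. Adding $1/p$ for $j=0$ proves the first bound.

For the second bound it remains to consider $J_w=0$, where $W(0)=(1-p)/\beta$. The event $S_w$ contributes at most $p^2/\beta\le1/(\mu p)$. Given $J_w=0$, the event $S_w$ fails with probability at most $(q-1)\beta$. This contributes at most $q\le\delta/(\mu p)\le1/(\mu p)$.
\end{proof}

\subsection{Several levels}

Define $I_0f=\nabla f$ on $T_0$, and $I_hf=\Gamma(I_{h-1}f^w)$ on $T_h$. Lemma~\ref{lem:star} gives $\|\nabla f\|^2\le(48/\delta)^h\D_L(f)$ by induction. Also,
\[
\nabla f-I_hf=\bigl(\nabla f-\Gamma(\nabla f^w)\bigr)+\Gamma(\nabla f^w-I_{h-1}f^w).
\]
For $\delta\le1$ and $\mu\ge2$, a second induction using \eqref{eq:Gamma} yields
\begin{equation}\label{eq:remainder}
\|\nabla f-I_hf\|^2\le O_h(1/\mu)\,\delta^{-h}\D_L(f).
\end{equation}

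\begin{lemma}\label{lem:flow}
For $h\ge1$, we have $\|I_hf\|^2\le(h+2)Z_h\delta^{-h}\D_L(f)$.
\end{lemma}

\begin{proof}
Fix a leaf $z$, with path $r=w_0,\dots,w_h=z$, and a chain $\mathbf P=(P_0,\dots,P_h)$ of type $\omega$. Let $\G=\G(z,\mathbf P)$ be the event that $\sigma(w_{h-1})\notin P_h$ and that, for every $i<h$, the colors absent from the side children of $w_i$ are exactly those of $P_i$. Let $\G^\circ$ be the part of $\G$ on which $\sigma(w_i)\notin P_{i+1}$ for all $i<h$. Unrolling the definition of $I_h$ gives
\[
I_hf(P_0)=\delta^{-h}\sum_{z,\mathbf P}\E[\nabla f^z(P_h);\G^\circ],\qquad\Pr[\G^\circ]\le\Bigl(\frac p{q-1}\Bigr)^h.
\]

Let $n_\omega$ be the number of proper colorings of $w_0,\dots,w_{h-1}$ from their lists in which $w_{h-1}$ avoids $P_h$. Substituting these colorings into the elements of $\G^\circ$ produces every element of $\G$ exactly once. By Lemma~\ref{lem:chain}(b) and stability, the substitution does not change $\nabla f^z(P_h)$. We may therefore replace $\G^\circ$ by $\G$ and divide by $n_\omega$. Since $\Pr[\G]=n_\omega\Pr[\G^\circ]$, the Cauchy--Schwarz inequality gives
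\[
I_hf(P_0)^2\le\delta^{-h}\Bigl(\sum_\omega\frac1{n_\omega}\Bigr)\sum_{z,\mathbf P}\E[\nabla f^z(P_h)^2;\G].
\]
Given $z$, $P_h$ and the coloring, at most one chain contributes. Summing over $P_0$, we get $\|I_hf\|^2\le\delta^{-h}(\sum_\omega1/n_\omega)\D_L(f)$.

Now $n_\omega$ is one column sum of $Q_{\omega_1}\cdots Q_{\omega_{h-1}}$. If $n'$ is the other, then $N_\omega=2n_\omega+n'$. Each matrix factor replaces one column sum by the sum of both, so it increases the ratio of the larger to the smaller by at most $1$. Thus $n'\le hn_\omega$ and $N_\omega\le(h+2)n_\omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Given the color of the root, the subtrees $T_w$ are independent. Hence
\[
\var f\le\|\nabla f\|^2+\sum_w\E\var f^w\le\|\nabla f\|^2+R_{h-1}\D_L(f),
\]
where $R_0=1$. With Lemma~\ref{lem:star} this gives $R_1\le1+48/\delta$. For $1\le h\le m$ and $\delta$ small in terms of $m$, inequality \eqref{eq:remainder} and Lemma~\ref{lem:flow} give $R_h\le R_{h-1}+4(h+2)Z_h\delta^{-h}$. Sum over $h$, using that $Z_h\delta^{-h}$ is increasing.
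\end{proof}

\section{From one block to the whole tree: Proof of Theorem~\ref{thm:blocks}}\label{sec:blocks}

Put $A=2R_m\ge2$. For a function $f$ on $T_m$ under $\pi^e$, write $f=f_0+f_1$, where $f_0$ is the orthogonal projection onto the stable functions. The form $\D_{T_m\setminus L}$ vanishes exactly on the stable functions. By finite dimensionality, $\E f_1^2\le B'\D_{T_m\setminus L}(f)$ for some $B'=B'(k,b,m)$. Also $\D_L(f_0)\le2\D_L(f)+2b^m\E f_1^2$. Hence, for some $B=B(k,b,m)$,
\begin{equation}\label{eq:weighted}
\var f=\var f_0+\E f_1^2\le A\,\D_L(f)+B\,\D_{T_m\setminus L}(f).
\end{equation}

Now let $f$ be a function on $T_{h+m}$, and let $\bar f$ be its conditional expectation given the colors at depth at most $m$. Let $z$ range over the vertices at depth $m$, and let $g_z$ be the conditional expectation of $f$ given the colors outside $T_z\setminus z$. Conditional independence and Jensen's inequality give
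\[
\var f\le\var\bar f+\sum_z\E\var_{T_z\setminus z}f,\qquad\D_z(\bar f)\le\E\var_{T_z}g_z,
\]
and $\D_v(\bar f)\le\D_v(f)$ for $v$ at depth less than $m$. Apply \eqref{eq:weighted} to $\bar f$, and use
\[
\E\var_{T_z}g_z+\E\var_{T_z\setminus z}f=\E\var_{T_z}f\le\tau_h^*\D_{T_z}(f).
\]
We obtain $\tau^*_{h+m}\le\max\{A\tau_h^*,B\}$. The case $m=1$ shows that every $\tau_h^*$ is finite, and so $\tau_h^*=O(A^{h/m})$. The same computation under $\pi$, with the Poincar\'e inequality of the star in place of \eqref{eq:weighted}, gives $\tau_{h+1}\le\tau_1\tau_h^*$. This proves the bound on $\Trel$.

For the mixing time we use the entropy recursion of~\cite{MSW,TVVY}. For $f\ge0$, the chain rule and tensorization give
\[
\ent(f^2)\le\ent\bigl(\E[f^2\mid\sigma(r)]\bigr)+\sum_w\E\ent\bigl((f^w)^2\bigr),
\]
where $w$ ranges over the children of the root. The uniform distribution on at most $k$ points satisfies $\ent(g^2)\le O_k(1)\var g$ by \cite[Appendix]{DS}. Jensen's inequality gives $\var\sqrt{\E[f^2\mid\sigma(r)]}\le\var f$. Iterating,
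\[
\ent(f^2)\le O_k(1)\sum_v\E\var_{T_v}f=O(HA^{H/m})\,\D(f).
\]
So the log-Sobolev constant $c_{\mathrm{sob}}$ of the chain satisfies $c_{\mathrm{sob}}^{-1}=O(nHA^{H/m})$. The transition matrix is positive semidefinite, so $\Tmix=O(c_{\mathrm{sob}}^{-1}\ln\ln(1/\min\pi))$ by~\cite{DS}. Since $\min\pi\ge k^{-n}$, the theorem follows.\qed

\section{Lower bound for many colors: Proof of Theorem~\ref{thm:many}}\label{sec:many}

Fix $m$, and let $K\ge1$ be a Lipschitz constant for $\Phi$ and $\Phi^{-1}$. We work under $\pi$ and assume that $\delta$ is small in terms of $m$.

The test function comes from a distorted form of belief propagation. For a probability vector $y$, let $\hat\Phi y$ be the probability vector proportional to $(\Phi(y(c)))_c$. It has the same support as $y$, and it equals $(\Phi(y(c)))_c$ if that support has at most two colors. In general,
\[
\hat\Phi y\ge K^{-2}y,\qquad\|\hat\Phi y-\hat\Phi y'\|_1\le2K^2\|y-y'\|_1.
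\]
At a leaf $v$, let $y_v$ be the point mass at $\sigma(v)$. At any other vertex, let $\tilde y_v$ be the probability vector with
\[
\tilde y_v(c)\propto\prod_{u\text{ child of }v}(1-y_u(c)).
\]
Put $y_v=\hat\Phi\tilde y_v$ if the height of $v$ is a multiple of $m+1$, and $y_v=\tilde y_v$ otherwise. By induction the support $S_v$ of $y_v$ contains $\sigma(v)$, so these vectors are well defined. They depend only on the leaves and commute with permutations of the colors. We will use $f=y_r(1)$.

\subsection{A moment bound}

Let $g_v=1/\min_{c\in S_v}y_v(c)$ and $K_1=65K^4$.

\begin{lemma}\label{lem:moment}
Every vertex satisfies $\E[\,|S_v|g_v^2;\,|S_v|\ge2\,]\le K_1qp$.
\end{lemma}

\begin{proof}
The claim is trivial at the leaves. Assume it for the children of $v$. Condition on $\sigma(v)$, and fix a set $F\ni\sigma(v)$ of $j+1\ge2$ colors. For a child $u$, put $X_u=1$ if $S_u\cap F=\varnothing$, and $X_u=0$ if $S_u$ is a single color of $F$. In the remaining case call $u$ \emph{soft} and put $X_u=g_u^2$.

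Let $A$ be the product of the vectors $1-y_u$ over some set of children, and let $A_{\min}$ be its least positive entry. If $A$ has support $F$, then
\begin{equation}\label{eq:Amin}
A_{\min}^{-2}\le\prod_uX_u.
\end{equation}
Conditioning on $\sigma(v)$ multiplies probabilities on $T_u$ by at most $k/q$. By symmetry and the induction hypothesis, each color of $F$ contributes at most $K_1p$ to $\E[X_u;u\text{ soft}]$. Since $\sigma(u)\in S_u$, we get
\begin{equation}\label{eq:soft}
\E[X_u;u\text{ soft}]\le2jK_1p,\qquad\E X_u\le1-\frac jq+2jK_1p\le\Bigl(1-\frac1q+2K_1p\Bigr)^j.
\end{equation}
The children are independent. For a product over at least $b-2$ of them, it follows that
\begin{equation}\label{eq:prodX}
\E\prod_uX_u\le(4p\,\mathrm e^{4K_1\delta})^j\le(8p)^j.
\end{equation}

Take the product over all children. If $S_v=F$, then $g_v\le K^2(j+1)/A_{\min}$. Summing over $F$, the expectation in the lemma is at most $K^4\sum_{j\ge1}(j+1)^3(8qp)^j$. This is at most $K_1qp$, since $qp\le\delta$ is small.
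\end{proof}

In particular $y_r$ is a point mass with probability at least $1/2$. By symmetry $\E f=1/k$ and $\Pr[f=1]\ge1/(2k)$, so $\var f$ is bounded below independently of $H$.

\subsection{The influence of a leaf}

Obtain $\sigma'$ from $\sigma$ by a heat-bath update at a leaf $z$, and put $\Delta_v=y_v(\sigma)-y_v(\sigma')$. Let $w$ be a non-leaf ancestor of $z$, with parent $v$. Let $A$ be the product of $1-y_u$ over the siblings $u$ of $w$, and let $M$ be its support. If $|M|=1$, then $\Delta_v=0$. Otherwise call the step from $w$ to $v$ \emph{clean} if $|M|=2$ and $A=\one_M$, and \emph{dirty} if not.

\begin{lemma}\label{lem:step}
Conditionally on the restrictions of $\sigma$ and $\sigma'$ to $T_w$,
\[
\E[\|\Delta_v\|_2^2;\text{clean}]\le O_m(p)\|\Delta_w\|_2^2,\qquad\E[\|\Delta_v\|_2^2;\text{dirty}]\le O_m(\delta p)\|\Delta_w\|_2^2.
\]
If the height of $v$ is not a multiple of $m+1$, then $O_m(p)$ can be replaced by $32p$.
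\end{lemma}

\begin{proof}
If $|M|\ge2$, the normalizing sum $\sum_cA(c)(1-y_w(c))$ is at least $A_{\min}$. Hence
\[
\|\tilde y_v(\sigma)-\tilde y_v(\sigma')\|_1^2\le4|M|A_{\min}^{-2}\sum_{c\in M}\Delta_w(c)^2.
\]
Applying $\hat\Phi$ costs a further factor of at most $4K^4$.

The conditioning affects $\sigma(v)$ and the sibling subtrees only through the constraint $\sigma(v)\ne\sigma(w)$. It therefore multiplies their probabilities by at most $k/q$. Let $\mathcal B$ be either of the two events. By color symmetry, the conditional expectation of the right-hand side on $\mathcal B$ is at most
\[
\frac4q\,\E[\,|M|^2A_{\min}^{-2};\mathcal B\,]\,\|\Delta_w\|_2^2.
\]
In a clean step, no sibling has a color in $M$. The last expectation is then at most $4q\beta\le8qp$.

For a dirty step we use \eqref{eq:Amin}--\eqref{eq:prodX}. The case $|M|\ge3$ contributes at most $\sum_{j\ge2}(j+1)^2(8qp)^j=O_m(qp\delta)$. If $|M|=2$, then some sibling is soft for $F=M$. This case contributes at most $4q\cdot b\cdot2K_1p\cdot8p=O_m(qp\delta)$.
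\end{proof}

\begin{lemma}\label{lem:block}
Let $w_0,\dots,w_{m+1}$ be consecutive ancestors of $z$, going downward, with the height of $w_{m+1}$ a positive multiple of $m+1$. If $k$ is large in terms of $m$, then, conditionally on the two colorings of $T_{w_{m+1}}$,
\[
\E\|\Delta_{w_0}\|_2^2\le\frac{33p^{m+1}}{Z_m}\|\Delta_{w_{m+1}}\|_2^2.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:step}, the cases with a dirty step contribute a factor $O_m(\delta p^{m+1})$.

Suppose that all $m+1$ steps are clean, with two-element sets $P_m,\dots,P_0$. The first step contributes a factor of at most $32p$. After it, both vectors at $w_m$ are supported on $P_m$. Condition on the colorings of $T_{w_m}$ and order $P_m$. Each later step multiplies the current vector by the matrix recording which colors of the two lists differ, and normalizes. There are three cases.

If two consecutive lists are disjoint, then $\Delta_{w_0}=0$.

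If the lists form a chain of type $\omega$, then $(x,1-x)$ at $w_m$ becomes $(\Phi(\psi_\omega(x)),1-\Phi(\psi_\omega(x)))$ at $w_0$. By \eqref{eq:Phi}, $\|\Delta_{w_0}\|_2=s_\omega\|\Delta_{w_m}\|_2$. By Lemma~\ref{lem:chain}(c) and \eqref{eq:energy}, all chains together contribute a factor of at most $p^m/Z_m$.

In the remaining case, consecutive lists always intersect and some two of them are equal. There are at most $m(2q)^{m-1}$ such sequences, each of probability at most $(2\beta/q)^m$. The maps $\psi_0$, $\psi_1$ and $x\mapsto1-x$ are $1$-Lipschitz, so $\|\Delta_{w_0}\|_2\le K\|\Delta_{w_m}\|_2$. This case contributes $O_m(p^m/q)$.

The total factor is at most $p^{m+1}\bigl(32/Z_m+O_m(\delta+1/q)\bigr)$.
\end{proof}

Start at height $m+1$ from the bound $\|\Delta\|_2^2\le2$. Apply Lemma~\ref{lem:block} repeatedly, and Lemma~\ref{lem:step} to the at most $m$ remaining levels. We get $\D_z(f)=O\bigl(p^H(33/Z_m)^{H/(m+1)}\bigr)$. Only the $b^H$ leaves contribute to $\D(f)$, and $\var f$ is bounded below. This proves Theorem~\ref{thm:many}.\qed

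\section{Lower bound for a fixed number of colors: Proof of Theorem~\ref{thm:fixed}}\label{sec:fixed}

For fixed $k$, equal consecutive lists are no longer rare. Belief propagation passes information through such a pair of vertices, although neither of them can move. We therefore use marginals within a connected component of the dynamics, a device from~\cite{SZ17}.

Fix $k$ and let $b$ be large, so that $p$ is exponentially small in $b$. Put $m=\lfloor\sqrt b\rfloor$, $\ell=m+2$ and $\Phi=\Phi_m$.

\subsection{A function on one block}

Let $\sigma$ be a coloring of $T_\ell$ and $U$ a set of \emph{pinned} leaves. A \emph{move} is a proper recoloring of one vertex outside $U$. Call a leaf \emph{frozen} if it is pinned. Call any other vertex frozen if every color except its own appears on a frozen child. Frozen vertices cannot be moved. By induction on the height they stay frozen after a move, and moves are reversible, so moves preserve the set of frozen vertices.

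For a child $v$ of the root, consider the colorings of $T_v$ that can be reached from $\sigma$ by moves in $T_v$, ignoring the root. Let $y_v$ be the law of the color of $v$ in a uniform element of this set. With $\chi(t)=\min\{1,\max\{0,t-1\}\}$, define
\[
G(\sigma,U)=\one[r\text{ is frozen}]\prod_{c\ne\sigma(r)}\chi\Bigl(\sum_v\Phi(y_v(c))\Bigr).
\]
This function is invariant under moves and under permutations of the colors. It vanishes if the root can be moved. For a leaf $z$, put $\partial_zG=G(\sigma,U\cup\{z\})-G(\sigma,U\setminus\{z\})$.

\begin{lemma}\label{lem:G}
Let $\sigma\sim\pi$. Independently of $\sigma$, let the leaves be unpinned independently, with a common probability of at most $b^2p$. For large $b$,
\[
\E G\ge1-b^2p,\qquad\sum_z\E(\partial_zG)^2\le\eta:=O_k(b\delta^\ell/Z_m).
\]
\end{lemma}

\begin{proof}
By symmetry, whether a vertex is frozen is independent of its color. Suppose that each child of a vertex $v$ is unfrozen with probability at most $b^2p$. Take at least $b-3$ of the children, and $j$ colors different from $\sigma(v)$. The probability that none of these children is frozen with one of these colors is at most
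\begin{equation}\label{eq:absent}
\bigl(1-j(1-b^2p)/q\bigr)^{b-3}=O_k(p^j),
\end{equation}
because $b^3p\to0$. By induction, every vertex is unfrozen with probability at most $b^2p$. Also $G=1$ if every color $c\ne\sigma(r)$ appears on two frozen children of the root. By \eqref{eq:absent} this fails with probability $O_k(bp)$, which proves the first claim.

Fix a leaf $z$, with path $r,w_0,\dots,w_m,z$. Let $M_i$ be the set of colors that appear on no frozen side child of $w_i$. Call $w_i$ \emph{open} if $|M_i|\ge2$, and \emph{clean} if $|M_i|=2$ and all its side children are frozen. Call the root open if some color $c\ne\sigma(r)$ appears on at most one frozen side child. Call it clean if, in addition, all its side children are frozen.

Given the colors on the path, the states of these $\ell$ vertices are independent. By \eqref{eq:absent}, $w_i$ is open with probability $O_k(p)$, and open but not clean with probability $O_k(b^3p^2)$. For the root the corresponding bounds are $O_k(bp)$ and $O_k(b^4p^2)$.

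If the root is not open, then $G=1$ whether or not $z$ is pinned. If $w_i$ is not open, it is frozen in both cases, and so the pin at $z$ affects nothing above $w_i$. Thus $\partial_zG=0$ unless all $\ell$ vertices are open. The event that all are open but not all are clean has probability at most $C_k^mb^4p^{\ell+1}$, for a constant $C_k$.

Suppose now that all are clean. Let $y$ and $y'$ be the values of $y_{w_0}$ with and without the pin at $z$. If the product in the definition of $G$ is positive, then every $c\ne\sigma(r)$ appears on a frozen side child of the root. The indicator can therefore be dropped, and
\[
|\partial_zG|\le\sum_c|\Phi(y(c))-\Phi(y'(c))|.
\]
Each $w_i$ moves within its list $M_i$, independently of what happens below its side children. If two consecutive lists are equal, the two vertices never move. If they are disjoint, the two vertices do not interact. In both cases $y=y'$.

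Otherwise, order $M_m$ with $\sigma(w_m)$ first, so that the lists form a chain of some type $\omega$. By Lemma~\ref{lem:chain}(b), all list colorings of the path that respect the pin are connected by moves. Here we use that an unpinned $z$ can be moved to a color outside $M_m$. By Lemma~\ref{lem:chain}(a), both $y$ and $y'$ have the form $(\psi_\omega(x),1-\psi_\omega(x))$ on $M_0$, with $x\in\{0,\frac12,1\}$. So $|\partial_zG|\le2s_\omega$ by \eqref{eq:Phi}.

The vertex $w_m$ is clean with probability $O_k(p)$. Given this, the type $\omega$ arises with probability at most $N_\omega p^m$, by Lemma~\ref{lem:chain}(c). The root is then open with probability $O_k(bp)$. Using \eqref{eq:energy},
\[
\E(\partial_zG)^2\le O_k(bp^\ell/Z_m)+C_k^mb^4p^{\ell+1}.
\]
The second term is negligible, because $C_k^mZ_mb^3p\to0$. Summing over the $b^\ell$ leaves completes the proof.
\end{proof}

\subsection{Composing the blocks}

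In $T_H$, we define $\phi_v\in[0,1]$ for every vertex $v$ whose height is a multiple of $\ell$. At a leaf put $\phi_v=1$. Otherwise consider the block of height $\ell$ rooted at $v$, and pin each of its bottom vertices $z$ independently with probability $\phi_z$. Let $\phi_v$ be the expectation of $G$ over the pins.

The function $\phi_v$ depends only on the coloring of $T_v$ and is invariant under permutations of the colors. Hence, when $\sigma\sim\pi$, the pins of a block are i.i.d.\ and independent of the coloring of the block. By Lemma~\ref{lem:G} and induction, $\E\phi_v\ge1-b^2p$.

Next suppose that two colorings of $T_v$ differ at a single non-leaf vertex $x$. We claim that they give the same value of $\phi_v$, and that this value is zero if $x=v$. By induction the pinning probabilities $\phi_z$ agree. If $x$ is a bottom vertex of the block, then it is pinned with probability zero. So the two colorings of the block are equal or differ by a move, and the claim follows from the properties of $G$.

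Finally, suppose that $v$ has height at least $2\ell$. Obtain $\sigma'$ by a heat-bath update of a leaf below the bottom vertex $z$. Since $\phi_v$ is affine in $\phi_z$,
\[
\phi_v(\sigma)-\phi_v(\sigma')=\bigl(\phi_z(\sigma)-\phi_z(\sigma')\bigr)\,\E_U\partial_zG.
\]
By color symmetry the two factors are independent. Jensen's inequality and Lemma~\ref{lem:G} give $\D_L(\phi_v)\le\eta\,\D_L(\phi_z)$.

Take $v$ at height $\ell\lfloor H/\ell\rfloor$, and let $f=\phi_v\one[\sigma(v)=1]$. By the claim, only leaves contribute to $\D(f)$, so $\D(f)=O(\eta^{H/\ell})$. Also $\var f\ge(\E\phi_v)^2(1/k-1/k^2)$. Hence $\tau_H=\Omega(\eta^{-H/\ell})$. As $b\to\infty$ we have $b^{1/\ell}\to1$ and $Z_m^{1/\ell}\to\Lambda$. Thus $\eta^{-1/\ell}\ge(\Lambda-\eps)/\delta$ for large $b$, which proves Theorem~\ref{thm:fixed}.\qed

\section{The location of the transition: Proofs of Theorem~\ref{thm:rec} and Proposition~\ref{prop:three}}\label{sec:rec}

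We differentiate with respect to an erasure probability, as in the area theorem of coding theory~\cite{MMU}. Write $b_0=\brec(k)$. For a set $U$ of leaves, let
\[
X_U=\Pr[\sigma(r)=1\mid\sigma(U)]-1/k.
\]
On the $b_0$-ary tree of height $H$, let $U$ contain each leaf independently with probability $t$, and put $V_H(t)=\E X_U^2$. This is a nondecreasing polynomial in $t\in[0,1]$. By the Markov property, the numbers $v_H=V_H(1)$ are nonincreasing in $H$. Reconstruction says that their limit $v_\infty$ is positive.

\begin{lemma}\label{lem:area}
There is $\eps=\eps(k)>0$ with the following property. For every $H\ge1$, some $t\in[0,1]$ satisfies $V_H(t)\ge v_\infty$ and
\[
\sum_z\E(X_U-X_{U\setminus\{z\}})^2\le(v_H-v_{H+2})/\eps.
\]
\end{lemma}

\begin{proof}
Since $k\ge3$, there is $\eps\in(0,1)$ such that, whatever the color of a vertex, all its grandchildren have color $1$ with probability at least $\eps$. Their law is thus a mixture, with weights $\eps$ and $1-\eps$, of a fixed law and a law depending on the color of the vertex. So the colors at depth $H+2$ can be generated from independent randomness and the colors of a $(1-\eps)$-random set of vertices at depth $H$. Jensen's inequality gives $V_H(1-\eps)\ge v_{H+2}$.

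By the mean value theorem, some $t\in[1-\eps,1]$ satisfies $V_H'(t)\le(v_H-v_{H+2})/\eps$. For this $t$ we have $V_H(t)\ge v_\infty$. Russo's formula and the orthogonality of martingale increments give
\[
V_H'(t)=\sum_z\E\bigl[X_{U\cup\{z\}}^2-X_{U\setminus\{z\}}^2\bigr]=\sum_z\E(X_{U\cup\{z\}}-X_{U\setminus\{z\}})^2.
\]
The sum in the lemma equals $tV_H'(t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rec}]
Let $b\ge b_0$. Choose a random $b_0$-ary subtree of $T_H$ by keeping $b_0$ uniformly chosen children of each kept vertex, starting at the root. The restriction of $\pi$ to any such subtree is uniform. Let $U$ contain each leaf of the subtree independently with the probability $t$ of Lemma~\ref{lem:area}. Define $f(\sigma)=\E_UX_U(\sigma)$.

The covariance of $f$ with $\one[\sigma(r)=1]$ is $V_H(t)$, so $\var f\ge v_\infty^2$. For a leaf $z$, the function $\E_UX_{U\setminus\{z\}}$ does not depend on $\sigma(z)$. By the Cauchy--Schwarz inequality,
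\[
\D_z(f)\le\E\bigl(\E_U[X_U-X_{U\setminus\{z\}}]\bigr)^2\le\Pr[z\in U]\;\E(X_U-X_{U\setminus\{z\}})^2.
\]
Here $\Pr[z\in U]\le(b_0/b)^H$. Only leaves contribute to $\D(f)$, so Lemma~\ref{lem:area} gives
\begin{equation}\label{eq:final}
\frac1{\tau_H}\le\Bigl(\frac{b_0}b\Bigr)^H\frac{v_H-v_{H+2}}{\eps v_\infty^2}.
\end{equation}
Since $v_H-v_{H+2}\to0$ and $n(b/b_0)^H=\Theta(n^{2-\log_bb_0})$, this proves the claim for $b>b_0$.

For $b=b_0$, inequality \eqref{eq:final} shows that $\sum_H1/\tau_H<\infty$. Viewing a function on $T_H$ as a function on $T_{H+1}$ preserves its variance and does not increase $\D$. Hence $1/\tau_H$ is nonincreasing. It follows that $H/\tau_H\to0$, that is, $\Trel=\omega(n\ln n)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:three}]
Identify the colors with the residues modulo $3$. Label each edge by the number $\pm1$ congruent to the color of the child minus the color of the parent. Under $\pi$ the labels are independent uniform signs. Let $h(v)$ be the sum of the labels from the root to $v$. Fix two children of the root. Let $f$ be the average of $h$ over the leaves below the first, minus its average over the leaves below the second. The two top edges alone show that $\var f\ge2$.

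A vertex can be recolored only if all its neighbors have the same color. So recoloring a non-leaf vertex $v\ne r$ changes $h$ only at $v$. Recoloring the root shifts $h$ by a constant on all other vertices. Neither operation changes $f$. Each of the $2b^{H-1}$ leaves in the two averages has $\D_z(f)=b^{2-2H}$. Thus $\D(f)=2b^{1-H}$ and $\tau_H\ge b^{H-1}$.
\end{proof}

\section{Conclusions}

For large $k$, the slowdown of the Glauber dynamics begins exactly at the reconstruction threshold. Beyond the critical window, each level of the tree multiplies the relaxation time by $(\Lambda+o(1))(\frac{k-1}{k-2})^b$.

Three questions are left open. We have no formula for the exponent at fixed $k$ and $b$, and we do not determine the two times up to constant factors. At the single value $b=\brec(k)$ we prove only $\Trel=\omega(n\ln n)$, and not a polynomial slowdown. Finally, we do not know the least $k_0$ for which Corollary~\ref{cor} holds; Proposition~\ref{prop:three} shows that it is at least $4$.

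\end{document}
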